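\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\LRC}{\mathrm{LRC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nine and ten lonely runners by pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Trakulthongchai proved the Lonely Runner Conjecture for $9$ and $10$ runners by combining a theorem of Malikiosis, Santos and Schymura with computer checks at $86$ primes. We replace that theorem by a short elementary proof of a bound of Allikvere, after which the pigeonhole principle finishes the argument from $36$ of the checks. The proof remains computer-assisted: these checks are quoted, not reproved.
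\end{abstract}
\maketitle

\section{Introduction}

The Lonely Runner Conjecture originates in work of Wills \cite{Wills} on Diophantine approximation and of Cusick \cite{Cusick} on view obstruction. In the language of \cite{BGGST}, it concerns $k+1$ runners who leave a common point of a circle of length $1$ with distinct constant speeds. It asserts that each of them is, at some moment, at distance at least $\frac1{k+1}$ from all the others.

Passing to the frame of one runner leaves $k$ nonzero speeds, whose signs are irrelevant. They may be taken to be integers \cite{BHK}; we recover this reduction at the end of Section~\ref{sec:main}. Write $\norm{x}$ for the distance from $x$ to the nearest integer.

\begin{conjecture}[$\LRC(k)$]
For all positive integers $v_1,\ldots,v_k$, not necessarily distinct, there is a real number $t$ such that
\[\norm{tv_i}\geq\frac1{k+1}\qquad(1\leq i\leq k).\]
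\end{conjecture}

The cases $k\leq2$ are elementary. The cases $k=3,4,5,6,7$ are due, in order, to Betke and Wills \cite{BW}, Cusick and Pomerance \cite{CP}, Bohman, Holzman and Kleitman \cite{BHK}, Barajas and Serra \cite{BS}, and Rosenfeld \cite{R8}. Trakulthongchai \cite{T} settled $k=8,9$, and Rosenfeld \cite{R9} independently settled $k=8$. Recent preprints reach $k=12$ \cite{ST} and $k=14$ \cite{A}. All of these proofs for $k\geq7$ use a computer. We give a simpler derivation of the main result of \cite{T}.

\begin{theorem}\label{thm:main}
The Lonely Runner Conjecture is true for nine runners and for ten runners.
\end{theorem}

The simplification is partial. We have not found a computer-free proof, nor one independent of \cite{T}. Besides textbook facts, we use two results without proof:
\begin{itemize}
\item $\LRC(k)$ for $k\leq7$, on which the earlier proofs also rest;
\item Fact~\ref{fact:check}, the outcome of $36$ of the $86$ finite searches reported in \cite{T}.
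\end{itemize}
These searches carry a substantial part of the difficulty, and we have not rerun them. Every other step is proved below and can be checked by hand.

\section{The approach through dividing primes}

Call $t$ a \emph{witness} for $\vbf=(v_1,\ldots,v_k)$ if $\norm{tv_i}\geq\frac1{k+1}$ for all $i$. A \emph{counterexample} is a tuple of positive integers with no witness. Dividing by the greatest common divisor, we may always assume that it is \emph{primitive}, meaning that $\gcd(v_1,\ldots,v_k)=1$.

Rosenfeld's method \cite{R8} sets two estimates against each other. The first is an upper bound for the speeds of a primitive counterexample. Such bounds were found by Tao \cite{Tao} and by Giri and Kravitz \cite{GK}. The one used in \cite{R8,R9,T} is the theorem of Malikiosis, Santos and Schymura \cite{MSS}, proved through lattice zonotopes. The second estimate is a lower bound, obtained by checking for many primes $p$ that $p$ must divide one of the speeds. In \cite{T} this takes $39$ primes for $k=8$ and $47$ primes for $k=9$.

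The closest work to ours is that of Allikvere \cite[Section 3]{A}, who greatly improved the upper bound. His idea is to use all the earlier cases of the conjecture to control the Gram--Schmidt lengths of a reduced lattice basis. Our Lemma~\ref{lem:bound} is a weaker form of his inequality and follows his plan. His argument also involves an ellipsoid adapted to the speeds, an analysis of the vertices of an auxiliary polyhedron, and a multivariable optimization, carried out for $k=13,14$, which turns the inequality into a bound on $v_1\cdots v_k$.

Our contribution is to do without these steps. We bound each speed instead of the product, and for this the ordinary Euclidean norm suffices. Among $2k+1$ dividing primes, three must divide the same speed, which then exceeds the bound. We also give much shorter proofs of the two known lemmas on which the bound depends, Lemmas~\ref{lem:deep} and~\ref{lem:seq}.

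\section{Bounding a possible counterexample}\label{sec:bound}

A subspace of $\R^k$ is \emph{rational} if it is spanned by integer vectors. We first show that each extra dimension removes one runner. The statement comes from Giri and Kravitz \cite[Lemma 3.3]{GK}, and the idea of making speeds coincide goes back to \cite{BHK}. The proofs in \cite{GK,A} merge coordinates one pair at a time; we merge them all at once.

\begin{lemma}\label{lem:deep}
Let $1\leq j\leq k-1$ and assume $\LRC(k-j)$. Let $V\subseteq\R^k$ be a rational subspace of dimension $j+1$ containing a vector with positive coordinates. Then some $\ybf\in V$ satisfies $\norm{y_i}\geq\frac1{k+1-j}$ for all $i$.
\end{lemma}
\begin{proof}
The polyhedron $\{\wbf\in V: w_i\geq1\text{ for all }i\}$ is nonempty and contains no line, so it has a vertex $\wbf$. This vertex is the unique solution in $V$ of $j+1$ of the equations $w_i=1$. Hence $\wbf$ is rational, and its coordinates take at most $k-j$ distinct values. Clear denominators and apply $\LRC(k-j)$ to these values. This gives a real multiple $\ybf$ of $\wbf$ with the required property.
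\end{proof}

The next inequality is the product minimization lemma of \cite{A}. We prove it by sorting, which reduces it to a standard majorization argument.

\begin{lemma}\label{lem:seq}
Let $x_1,\ldots,x_r$ and $a_1,\ldots,a_r$ be positive reals with $x_j\leq\frac43x_{j+1}$ and $\frac43a_j\leq a_{j+1}$ for $1\leq j<r$. If
\[x_1+\cdots+x_j\geq a_1+\cdots+a_j\qquad(1\leq j\leq r),\]
then $x_1\cdots x_r\geq a_1\cdots a_r$.
\end{lemma}
\begin{proof}
Let $z_1\leq\cdots\leq z_r$ be the $x_j$ in increasing order, and put $E_s=\sum_{j\leq s}(z_j-a_j)$, with $E_0=0$. We show by induction that $E_s\geq0$. If $z_s\geq a_s$, then $E_s\geq E_{s-1}\geq0$.

Suppose that $z_s<a_s$. In the list $x_1,\ldots,x_r$, mark the $s$ positions occupied by $z_1,\ldots,z_s$, and let $s+m$ be the last marked position. Walking to the left from there, we meet $m$ unmarked positions. The $h$th of them lies at most $h$ steps to the left of a marked position, so its entry is at most $(\frac43)^hz_s\leq(\frac43)^ha_s\leq a_{s+h}$. Therefore
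\[a_1+\cdots+a_{s+m}\leq x_1+\cdots+x_{s+m}\leq(z_1+\cdots+z_s)+(a_{s+1}+\cdots+a_{s+m}),\]
which says that $E_s\geq0$.

Summation by parts now gives
\[\sum_{j=1}^r\Bigl(1-\frac{a_j}{z_j}\Bigr)=\sum_{j=1}^{r-1}E_j\Bigl(\frac1{z_j}-\frac1{z_{j+1}}\Bigr)+\frac{E_r}{z_r}\geq0.\]
So the numbers $a_j/z_j$ have mean at most $1$, and by the AM--GM inequality their product is at most $1$.
\end{proof}

From now on, for a given $k$, put $\delta_0=0$ and
\[\delta_j=\frac1{k+1-j}-\frac1{k+1},\qquad a_j=4(\delta_j^2-\delta_{j-1}^2)\qquad(1\leq j\leq k-1).\]
Thus $\delta_j$ is the room to spare in Lemma~\ref{lem:deep}. We write $|\cdot|$ for the Euclidean norm. The next proof uses the exchange step of lattice reduction \cite{LLL} and Babai's rounding \cite{Babai}, both of which we spell out.

\begin{lemma}\label{lem:bound}
Let $k\geq2$. Assume $\LRC(m)$ for all $m<k$, and suppose that $a_{j+1}\geq\frac43a_j$ for $1\leq j\leq k-2$. Then every primitive counterexample $\vbf$ to $\LRC(k)$ satisfies
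\[|\vbf|^2\leq\frac1{a_1\cdots a_{k-1}}.\]
\end{lemma}
\begin{proof}
Being primitive, $\vbf$ extends to a basis $\bbf_0=\vbf,\bbf_1,\ldots,\bbf_{k-1}$ of $\Z^k$. Let $\bbf_0^*=\vbf,\bbf_1^*,\ldots,\bbf_{k-1}^*$ be its Gram--Schmidt vectors, and put $x_j=|\bbf_j^*|^2$. The product $D_j=x_0x_1\cdots x_j$ is the Gram determinant of $\bbf_0,\ldots,\bbf_j$. It is therefore a positive integer, and $D_{k-1}=1$, that is,
\begin{equation}\label{eq:det}
|\vbf|^2\,x_1\cdots x_{k-1}=1.
\end{equation}
Among all such bases, choose one that minimizes $D_1+\cdots+D_{k-1}$. We check the hypotheses of Lemma~\ref{lem:seq}.

First let $1\leq j\leq k-2$. Choose $c\in\Z$ so that the coefficient of $\bbf_j^*$ in $\bbf_{j+1}-c\bbf_j$ lies in $[-\frac12,\frac12]$. Replacing the pair $(\bbf_j,\bbf_{j+1})$ by $(\bbf_{j+1}-c\bbf_j,\bbf_j)$ gives another basis. Every $D_i$ with $i\neq j$ is unchanged, and the new value of $x_j$ is at most $x_{j+1}+\frac14x_j$. By minimality $x_j\leq x_{j+1}+\frac14x_j$, so $x_j\leq\frac43x_{j+1}$.

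Next let $1\leq j\leq k-1$, and take $\ybf$ from Lemma~\ref{lem:deep} applied to the span of $\bbf_0,\ldots,\bbf_j$. Subtract from $\ybf$ integer multiples of $\bbf_j,\bbf_{j-1},\ldots,\bbf_1$, in this order, so as to bring the coefficients of $\bbf_j^*,\bbf_{j-1}^*,\ldots,\bbf_1^*$ into $[-\frac12,\frac12]$. No step disturbs the coefficients already treated. For some real $t$ we obtain
\[\ybf\equiv t\vbf+\ebf\pmod{\Z^k},\qquad|\ebf|^2\leq\tfrac14(x_1+\cdots+x_j).\]
As $t$ is not a witness for $\vbf$, some $i$ has $\norm{tv_i}<\frac1{k+1}$. Then
\[|\ebf|\geq|e_i|\geq\norm{y_i}-\norm{tv_i}>\delta_j,\]
and hence $x_1+\cdots+x_j>4\delta_j^2=a_1+\cdots+a_j$.

Lemma~\ref{lem:seq} gives $x_1\cdots x_{k-1}\geq a_1\cdots a_{k-1}$, and \eqref{eq:det} completes the proof.
\end{proof}

\section{Dividing primes}\label{sec:primes}

The criterion in this section is Rosenfeld's \cite{R8}, and its proof uses the time-shifting argument of \cite{BGGST}. We include it for completeness.

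\begin{definition}
Let $p$ be a prime and $N=(k+1)p$. A tuple $\wbf\in\{0,\ldots,N-1\}^k$ is \emph{admissible} if no entry is divisible by $p$ and no divisor $d>1$ of $N$ divides $k-1$ or more of the entries. The prime $p$ is \emph{$k$-good} if every admissible tuple has a witness in $\frac1N\Z$.
\end{definition}

\begin{lemma}\label{lem:good}
Let $k\geq3$ and assume $\LRC(k-1)$. A $k$-good prime $p$ divides at least one speed of every primitive counterexample $\vbf$ to $\LRC(k)$.
\end{lemma}
\begin{proof}
Suppose first that some $d>1$ divides $k-1$ of the speeds, say $v_1,\ldots,v_{k-1}$. Then $\gcd(d,v_k)=1$. Choose $t$ with $\norm{tv_i}\geq\frac1k$ for all $i<k$. At the times $t+c/d$ with $c\in\Z$, these runners keep their positions, while the last runner visits $d$ equally spaced points of the circle. One of these points is within $\frac1{2d}\leq\frac14$ of $\frac12$, so it is at distance at least $\frac14\geq\frac1{k+1}$ from $0$. This gives a witness, so there is no such $d$.

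Consequently, if $p$ divided no speed, the reduction of $\vbf$ modulo $N$ would be admissible. It would have a witness in $\frac1N\Z$, and this would also be a witness for $\vbf$.
\end{proof}

Deciding whether a prime is $k$-good is a finite search. The following is our only input from \cite{T}, where the statement that $p$ is $k$-good is written $I(k,k+1,p)=\emptyset$.

\begin{fact}[Computer verification, {\cite[Section 5]{T}}]\label{fact:check}
The $17$ primes in
\[\begin{split}
P_8=\{&101,103,107,109,113,127,131,137,139,\\&149,151,157,163,167,173,179,181\}
\end{split}\]
are $8$-good, and the $19$ primes in
\[\begin{split}
P_9=\{&263,269,271,277,281,283,293,307,311,313,\\&317,331,337,347,349,353,359,367,373\}
\end{split}\]
are $9$-good.
\end{fact}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The values of $1/a_j$ are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccc}
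j&1&2&3&4&5&6&7&8\\\hline
k=8&1296&\frac{7056}{23}&\frac{1323}{11}&\frac{675}{13}&\frac{900}{41}&\frac{108}{13}&\frac{27}{11}&\\
k=9&2025&\frac{6480}{13}&\frac{3920}{19}&\frac{2205}{23}&45&20&\frac{180}{23}&\frac{45}{19}
\end{array}
\]
In each row every entry is more than twice the next, so the condition $a_{j+1}\geq\frac43a_j$ of Lemma~\ref{lem:bound} holds.

\subsection{Nine runners}
Recall that $\LRC(m)$ holds for $m\leq7$. Suppose that $\vbf$ is a primitive counterexample to $\LRC(8)$. By Lemma~\ref{lem:bound},
\[|\vbf|^2\leq1296\cdot307\cdot121\cdot52\cdot22\cdot8.4\cdot2.5<1.16\cdot10^{12},\]
so every speed is less than $1.1\cdot10^6$. By Lemma~\ref{lem:good} and Fact~\ref{fact:check}, each of the $17$ primes in $P_8$ divides one of the $8$ speeds. Some speed is therefore divisible by three of them, and so it is at least
\[101\cdot103\cdot107=1\,113\,121.\]
This contradiction proves $\LRC(8)$.

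\subsection{Ten runners}
We now have $\LRC(m)$ for $m\leq8$. A primitive counterexample $\vbf$ to $\LRC(9)$ satisfies
\[|\vbf|^2\leq2025\cdot499\cdot207\cdot96\cdot45\cdot20\cdot7.9\cdot2.4<3.43\cdot10^{14},\]
so every speed is less than $1.9\cdot10^7$. Each of the $19$ primes in $P_9$ divides one of the $9$ speeds, so some speed is at least
\[263\cdot269\cdot271=19\,172\,437.\]
This contradiction proves $\LRC(9)$.

\subsection{Real speeds}
Finally, let $k\in\{8,9\}$, let $\vbf\in\R^k$ have positive coordinates, and let $V$ be the smallest rational subspace containing $\vbf$. If $\dim V=1$, then $\vbf$ is proportional to an integer vector, and we are done. Otherwise Lemma~\ref{lem:deep} gives $\ybf\in V$ with $\norm{y_i}\geq\frac1k>\frac1{k+1}$ for all $i$. By Kronecker's theorem, $\R\vbf+\Z^k$ is dense in $V+\Z^k$. Any $t$ for which $t\vbf$ is close enough to $\ybf$ modulo $\Z^k$ is a witness.\qed

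\section{The quoted computation}

The search behind Fact~\ref{fact:check} is a covering problem. Each residue $w$ modulo $N$ blocks the numerators $c$ with $\norm{cw/N}<\frac1{k+1}$, and one must show that no admissible tuple blocks them all. The program of \cite{T} proceeds through the moduli $\ell p$ with $\ell\mid k+1$. At each stage it discards a tuple if it has a witness in $\frac1{\ell p}\Z$, or if $k-1$ of its entries share a factor with $\ell p$. This is valid because both properties depend only on the residues modulo $\ell p$, and both persist modulo $N$.

For nine runners there is an independent source. Rosenfeld \cite{R9} checked every prime in $P_8$ with a different program. His search is restricted to tuples with at most five multiples of $3$ and at most four multiples of $9$, and he proves that primitive counterexamples satisfy these restrictions. Faster verifications for both $k=8$ and $k=9$ are reported in \cite{ST}.

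\section{Further work}

The same argument would need only $k+1$ good primes if no speed could be divisible by two of them. With our bounds this requires primes above about $1050$ for $k=8$ and $4360$ for $k=9$, beyond the range checked in \cite{T}. Alternatively, the nine and ten largest primes checked there would suffice if the speeds could be bounded below $197\cdot199$ and $349\cdot353$, respectively. Removing the computer altogether appears to need a different idea.

\end{document}
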